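# Limits to certified randomness in no-signalling physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell tests turn a short random seed into a longer private string. If the adversary obeys quantum theory, the length of this string is unlimited. Acín and Masanes proposed as the final goal of the field a composably secure protocol that achieves such unbounded expansion with two devices, assuming only the no-signalling principle. We prove that no such protocol exists, even with adaptive inputs, noiseless devices and a perfect secret seed. When the inputs are computed from the seed, $n$ devices expand $N_{\rm s}$ bits into at most $O(N_{\rm s}^n)$ bits. A quantum protocol shows that the degree of this polynomial is optimal up to a constant factor.

## 1 Introduction

A random number generator is more trustworthy the less one has to assume about it. Device-independent generators dispense with any model of the apparatus and rely on the violation of a Bell inequality [2,3]. Since a Bell test needs random inputs, the relevant question is how many final bits $N_{\rm k}$ can be obtained from $N_{\rm s}$ initial ones.

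Against quantum adversaries, two devices give exponential expansion [4,5], and a constant number of devices gives *unbounded* expansion [5–7]. Bell violations, however, also certify randomness against adversaries limited only by the no-signalling principle [8]. The review [1] therefore describes an ideal protocol, in the last row of its Table 1. Among other properties, this protocol uses two devices, expands without bound, is composable, and does not assume quantum theory.

Some of these requirements have been met. Composable security against no-signalling adversaries was proven with one device per measurement [9] and, without expansion, with two devices [10]. Two devices can amplify weak sources [11,12], and the accumulation of raw randomness in devices with memory has been studied recently [13].

The known negative results concern restricted families of protocols. Attacks on privacy amplification exploit the imperfect Bell violation of given correlations [14–16]. The work closest to ours is by Coudron, Vidick and Yuen [17], who bound the min-entropy produced by non-adaptive protocols. Their bound is doubly exponential for noise-robust protocols with independent honest rounds. It is exponential for no-signalling devices when the test depends only on wins and losses in the CHSH game. These results leave the ideal protocol open.

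Here we show that *the ideal protocol does not exist*. The obstacle is composability. A no-signalling adversary can build devices that pass the tests almost as often as honest ones, and keep a system that later checks any proposed value of the output. Table 1 summarises the resulting bounds.

| Devices | Protocols | Output length |
|---|---|---|
| 2 | all | at most $2^{2^{O(N_{\rm s})}}$ |
| 2 | non-adaptive, or with fresh entanglement in each round | at most $O(N_{\rm s}^2)$ |
| $n$ | non-adaptive | at most $O(N_{\rm s}^n)$ |
| $n$ even | protocol of Section 5 | at least $\Omega\big((N_{\rm s}/\log N_{\rm s})^{n/4}\big)$ |

**Table 1. Composable expansion against no-signalling adversaries.** The error and $n$ are fixed. The upper bounds do not depend on the number of rounds, the alphabets, the Bell test or the post-processing.

We first define the scenario (Section 2). We then treat arbitrary protocols with two devices (Section 3), derive the polynomial bounds (Section 4), and give a protocol with polynomial expansion (Section 5). The meaning of the attack is discussed in Section 6, and open questions in Section 7.

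## 2 Randomness generation from the no-signalling principle

The user holds $n$ devices and a seed $s$ of $N_{\rm s}\ge1$ bits. We write $S=2^{N_{\rm s}}$ for the number of seeds. In each of $N_{\rm r}$ rounds, every device receives an input, possibly an idle symbol, and returns an output. All alphabets are finite.

The inputs are arbitrary functions of the seed and of the data from earlier rounds. The protocol is *non-adaptive* if they depend on the seed only, as in the generic protocol of [1]. At the end, the user either aborts or computes a string $k$ of $N_{\rm k}$ bits from the seed and the data.

A *history* of a device is a list $u=(x_1,a_1,\dots,x_t,a_t)$ of inputs and outputs. Its length is $|u|=t$, and it is *complete* if $t=N_{\rm r}$. The devices are described by the probabilities $P(u_1,\dots,u_n)$ of the listed outputs given the listed inputs. The adversary, Eve, holds one more device, with input $z$ and output $e$. We assume two conditions.

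- **(C1)** The seed is independent of all devices, including Eve's. Its distribution is otherwise arbitrary.
- **(C2)** No device signals to the others or to its own past. That is, for every device $i$ and input $x$,

$$\sum_a P(\dots,u_i\,x\,a,\dots)=P(\dots,u_i,\dots).\tag{1}$$

These are the time-ordered no-signalling conditions [15], which allow devices to have memory.

We call any non-negative solution of (1) a *box*. Its *mass* $|P|$ is its value on the empty histories, and physical boxes have mass one. By (1), the values of the outcomes of any adaptive interrogation of a box add up to its mass. Classical processing inside a device preserves (1).

From now on, $P$ denotes the honest box, which need not be quantum, and $p$ is the probability that the protocol accepts it. A *run* consists of a seed and complete histories that occur with non-zero probability when $P$ is used with that seed.

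We use the standard composable criterion [9,10]. The protocol has *error* $\varepsilon$ if all devices satisfying (C1) and (C2) give

$$\frac12\sum_k\max_z\sum_e\Big|\Pr(k,e|z)-2^{-N_{\rm k}}\Pr(\text{accept},e|z)\Big|\le\varepsilon.\tag{2}$$

The maximum is inside the sum because Eve may postpone her measurement until the string has been used. In (2) the seed stays secret. For a public seed, $s$ is included in both probabilities and in the first sum, which makes the criterion stronger.

### Attacks that check a guess

As in [14,15], Eve's input selects a decomposition of the user's box. As in the bound-randomness attack of [18], room for these decompositions comes from a failure outcome $\bot$. A device that has failed keeps failing. It displays a fixed ordinary output in place of $\bot$, so the protocol needs no change.

Any real function $W$ of the histories can be extended to failures by

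$$W(\dots,u_i\,x\,\bot,\dots)=W(\dots,u_i,\dots)-\sum_aW(\dots,u_i\,x\,a,\dots),\tag{3}$$

applied once for each failing device. The extension satisfies (1) by construction. It is therefore a box if it is non-negative on *terminal* tuples, in which each history is complete or ends with its first $\bot$.

**Lemma 1.** *For each string $k$, let $Q_k$ and $Q'_k$ be boxes whose sum does not depend on $k$ and has mass at most $1+g$, with $g\ge0$. Suppose that $Q_k\ge P$ on the runs with output $k$, except on a set of runs of total honest probability at most $g'$. Then*

$$\varepsilon\ge p-g-g'-2^{-N_{\rm k}}\sum_k|Q_k|.\tag{4}$$

*Proof.* Divide all the boxes by $1+g$, and add a common box to the $Q'_k$ so that the sums have mass one. On input $z=k$, let Eve obtain $e=1$ with box $Q_k$ and $e=0$ with box $Q'_k$. This satisfies (C2).

For the choice $z=k$, the two measures on $(k,e)$ compared in (2) have equal total weight. Their distance is thus at least their difference on the event $e=1$. The first gives this event weight at least $p-g'-g$. The second gives it at most $2^{-N_{\rm k}}\sum_k|Q_k|$. ∎

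The task is therefore to find boxes $Q_k$ of small mass that contain the runs with output $k$, and that all fit inside one box of mass close to one.

## 3 Protocols with two devices

**Theorem 1.** *Every protocol with two devices and error $\varepsilon<p$ satisfies*

$$\log_2N_{\rm k}\le\frac{2^{\,6N_{\rm s}+17}}{(p-\varepsilon)^3}.$$

*In particular, two devices cannot expand a finite seed without bound.*

The main difficulty is adaptivity. The user may feed the outputs of one device to the other, so the inputs can have far more entropy than the seed. We first show that two no-signalling devices can predict all but a few of their inputs. We then use this to construct the attack. Histories of the first device are denoted by $u$, with inputs $x$ and outputs $a$. Those of the second are denoted by $v$, with inputs $y$ and outputs $b$.

### 3.1 Predicting the inputs

Suppose that each device has a *default* next input, determined by its own history. Any other input is called a *surprise*.

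**Lemma 2.** *The honest box can be replaced by a box with additional outputs, hidden from the user, that gives the same distribution of visible data for every seed. The defaults can be chosen so that, for a uniform seed, each device has fewer than $S^2$ surprises on average.*

*Proof.* It suffices to treat the first device. We can then repeat the argument for the second, regarding the additional outputs as ordinary ones. This preserves the distribution of the runs, and hence that of the first device's surprises.

A run *passes through* $(u,v)$ if its histories extend $u$ and $v$. Let $G(u,v)$ be the sum of $P$ over all such runs, for all seeds, and let $G(ux,v)=\sum_aG(uxa,v)$.

A *box at $(u,v)$* is a non-negative solution $Q$ of (1) on the extensions of $(u,v)$. Its mass is $|Q|=Q(u,v)$, and its *marginal* is the function $Q(u,\cdot)$. It is *sufficient* if $Q\ge P$ on all runs through $(u,v)$. For each seed, these runs are distinct outcomes of one adaptive interrogation of $Q$. A sufficient box therefore obeys

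$$G(u,v)\le S\,|Q|.\tag{5}$$

A box for the second device alone becomes a two-device box if the first device answers in a fixed way. We call adding such a box *padding*. It raises a marginal to any larger one and preserves sufficiency. We need two further operations.

**Gluing.** Let $Q$ be a box at $(u,v)$, and let $Q_{yb}$ be its restriction to the extensions of $(u,vyb)$. Suppose that boxes $Q'_{yb}$ at $(u,vyb)$ have marginals at most those of $Q_{yb}$, and that

$$\sum_{y,b}|Q'_{yb}|\le|Q|.\tag{6}$$

Then they extend to boxes at $(u,v)$, with the same masses, whose marginals add up to at most that of $Q$.

To see this, consider for each $y'$ the unused marginal $Q(u,\cdot)-\sum_bQ'_{y'b}(u,\cdot)$ on the histories extending $vy'$. Its mass is $|Q|-\sum_b|Q'_{y'b}|$. Let $\lambda_{y'}$ be its normalisation, chosen arbitrarily if the mass is zero. Extend $Q'_{yb}$ as follows:

- on input $y$, the second device answers $b$ and continues according to $Q'_{yb}$;
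- on input $y'\neq y$, it follows $\lambda_{y'}$, independently of the first device.

By (6), the total mass that uses $\lambda_{y'}$ does not exceed the unused mass, as required.

**Pruning.** Every sufficient box $Q$ at $(u,v)$ can be replaced by a sufficient box with no larger marginal and with mass at most $G(u,v)$.

We prove this by downward induction on $|v|$. If $|Q|\le G(u,v)$, nothing has to be done, so assume the opposite. If $v$ is complete, take for each run through $(u,v)$ a deterministic box that produces it, with weight $P$ of that run. The sum of these boxes has mass $G(u,v)$, and here the marginal is just the mass. If $v$ is incomplete, prune all the $Q_{yb}$. Their masses now add up to at most $\sum_{y,b}G(u,vyb)=G(u,v)<|Q|$. Glue them and take the sum.

**Construction.** Let $|v|\le|u|$, and let $Q$ be sufficient at $(u,v)$. One may think of $v$ as what the first device knows about the second. We recursively transform $Q$ into a box with additional outputs and the *same marginal*. If $u$ is complete, we stop. Otherwise we apply the first of the following steps whose condition holds.

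*Learning step.* Suppose that $|v|<|u|$ and that one of the following holds:

(a) all runs through $(u,v)$ have the same input $y$ after $v$;

(b) $|Q|\ge G(u,v)$.

In case (a), take as pieces the $Q_{yb}$ for this $y$. Otherwise take the pruned $Q_{yb}$ for all $y$. In both cases (6) holds. Transform the pieces recursively and glue them. The first device announces the label $(y,b)$ of the piece as an additional output. Restore the marginal of $Q$ by padding, with a separate label.

*Playing step.* Otherwise, choose as default an input $x$ maximising $G(ux,v)$. For each input $x$, prune the restrictions of $Q$ to the extensions of $(uxa,v)$. Share the unused marginal among the outputs $a$ as padding, so that the marginals add up to that of $Q$ again. Since the pruned masses are at most $G(uxa,v)$, the shares can be chosen as follows:

- if $|Q|<G(ux,v)$, every new mass is at most $G(uxa,v)$;
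- if $|Q|\ge G(ux,v)$, every new mass is at least $G(uxa,v)$.

Then transform the resulting boxes recursively.

Start from $P$ at the empty histories, and append each announcement to the preceding output. Every step preserves the marginal, so the result is a box of mass one. By sufficiency, each original run, with the announcements that agree with it, has at least its original probability. For each seed the original probabilities add up to one, so equality holds.

**Counting surprises.** Take a uniform seed. At a playing step, the input $x$ has probability $q=G(ux,v)/G(u,v)$, and then the output $a$ has probability $G(uxa,v)/G(ux,v)$. A surprise has $q\le1/2$. Call a seed *alive* if one of its runs passes through the current pair $(u,v)$.

If $|v|=|u|$, the next input is a function of the seed. The default belongs to some alive seed, and a surprise eliminates that seed.

Call a maximal sequence of playing steps with the same $v$, and with $|v|<|u|$, a *stall*. During a stall, (a) fails. The input after $v$ is determined by $u$, $v$ and the seed, so two alive seeds disagree on it. One of them is eliminated when $v$ advances. Hence the number of stalls plus the number of surprises outside stalls is at most $S-1$.

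During a stall, (b) also fails. By (5), the ratio $\rho=|Q|/G(u,v)$ thus lies in $[1/S,1)$. Let $\rho'$ be its value after a playing step. The choice of shares gives

$$\mathbb E\big[\min(\rho',1)\,\big|\,x\big]=\min(\rho/q,1)\ge\rho.$$

If $\rho/q\ge1$, then $\rho'\ge1$ and the stall ends. Any other surprise raises the expectation of $\min(\rho,1)$ by at least $\rho\ge1/S$. As this quantity stays in $[0,1]$, a stall contains at most $S+1$ surprises on average, whatever preceded it. The total is at most $(S-1)(S+1)<S^2$. ∎

### 3.2 Checking the output

We now prove Theorem 1. The idea is to connect the possible histories by a graph whose degree does not depend on $N_{\rm k}$. For a long output, the runs with a given $k$ have so little weight that even a large neighbourhood of them is small. Eve's test decreases slowly with the distance from these runs. It then violates positivity only slightly, and a little noise repairs this.

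Let $P$ be the box given by Lemma 2, and set

$$\frac1\gamma=\Big\lfloor\frac8{p-\varepsilon}\Big\rfloor+1,\qquad J=\frac{2S^3}{\gamma},\qquad R=\frac{10J^2}{\gamma}.$$

A run is *typical* if each device has at most $J$ surprises. Any seed distribution is at most $S$ times the uniform one. By Markov's inequality, atypical runs therefore have probability at most $2S^3/J=\gamma$.

**The space of histories.** Assign to each pair of complete histories a half-open interval of length $P(u,v)$, and let $\Omega$ be the disjoint union of these intervals. We write $|A|$ for the measure of $A\subseteq\Omega$.

For arbitrary histories, let $\Omega(u,v)$ consist of the points whose histories extend $u$ and $v$ by default inputs only. Let $\Omega(ux,v)=\bigcup_a\Omega(uxa,v)$. By (1), both sets have measure $P(u,v)$.

For each $u$, each surprise $x$ and each complete $v$, fix a bijection $c_{ux}:\Omega(u,v)\to\Omega(ux,v)$ made of finitely many translations. It preserves measure and leaves the second history unchanged. Define $c_{vy}$ in the same way for the second device.

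We call $c_{ux}\omega$ and $c_{vy}\omega$ *children* of $\omega$. A point has at most one parent for each device, determined by the last surprise of that device. The two parent maps $\pi_1,\pi_2$ remove one surprise and do not increase the measure of a set. If $\nu_A(\omega)$ is the number of children of $\omega$ in $A$, then

$$\int\nu_A\le2|A|.\tag{7}$$

For $F:\Omega\to[0,1]$, define $W_F(u,v)=\int_{\Omega(u,v)}F$ and extend it by (3). A failure after a default input has value zero. On the other terminal pairs with failures, $W_F$ is the integral over $\Omega(u,v)$ of one of the differences

$$\delta F(\omega)=\begin{cases}F(\omega)-F(c_{ux}\omega)&\text{for }(ux\bot,v),\\ F(\omega)-F(c_{vy}\omega)&\text{for }(u,vy\bot),\\ F(\omega)-F(c_{ux}\omega)-F(c_{vy}\omega)+F(c_{vy}c_{ux}\omega)&\text{for }(ux\bot,vy\bot).\end{cases}\tag{8}$$

**Restricting to a bounded region.** Put $a_r=2^{4^rR}$. We construct sets $A_0\subseteq\dots\subseteq A_{R-1}$, each closed under taking parents.

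The set $A_0$ consists of the points of typical runs and their ancestors. Given $A_r$, let $H_r$ be the set of points with more than $a_r^2$ children in $A_r$. To obtain $A_{r+1}$, add $c_{vy}c_{ux}\omega$ whenever $\omega\notin H_r$ and $c_{ux}\omega,c_{vy}\omega\in A_r$, and then add all ancestors.

All these points have at most $J$ surprises per device. Adding ancestors thus multiplies the measure by at most $2^{2J+1}$. We get $|A_0|\le2^{2J+1}S\le a_0$. By (7), the points $c_{vy}c_{ux}\omega$ added at step $r$ have measure at most $\int_{\Omega\setminus H_r}\nu_{A_r}^2\le2a_r^2|A_r|$. By induction,

$$|A_{r+1}|\le2^{2J+1}(1+2a_r^2)\,a_r\le a_r^4=a_{r+1}.$$

Equation (7) also gives $|H_r|\le2/a_r$. Hence the sets $H=\bigcup_{r=0}^{R-1}H_r$ and $H'=H\cup\pi_1(H)$ satisfy

$$|H'|\le8\cdot2^{-R}\le\gamma/2.$$

Let $\chi=\frac1R\sum_{r=0}^{R-1}\mathbf 1_{A_r}$. Since $A_r$ is closed under parents, the first two differences in (8) are non-negative for $\mathbf 1_{A_r}$. The third is negative only if $c_{ux}\omega$ and $c_{vy}\omega$ lie in $A_r$ while $c_{vy}c_{ux}\omega$ does not, and it then equals $-1$. For $\omega\notin H$ this happens for at most one $r$. Therefore

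$$\delta\chi(\omega)\ge-1/R\qquad\text{for }\omega\notin H.\tag{9}$$

**Eve's tests.** Form a graph on $A_{R-1}$ by joining each point outside $H$ to its children in $A_{R-1}$. Adding to a set all its neighbours multiplies its measure by at most $a_{R-1}^2+3\le a_R$.

Let $B_k$ consist of the points of typical runs with output $k$, so that $\sum_k|B_k|\le S$. Define

$$f_k(\omega)=\max\big\{0,\,1-\operatorname{dist}(\omega,B_k)/R\big\},\qquad F_k=\chi f_k,\qquad F'_k=\chi(1-f_k),$$

with $f_k=0$ outside $A_{R-1}$. Then $F_k=1$ on $B_k$, and

$$\sum_k\int F_k\le S\,a_R^{\,R}=S\,2^{R^24^R}.\tag{10}$$

Let $\omega\notin H'$, so that neither $\omega$ nor $c_{ux}\omega$ is in $H$. Those of the points $c_{ux}\omega$, $c_{vy}\omega$, $c_{vy}c_{ux}\omega$ on which $\chi\ne0$ are within distance $1$, $1$, $2$ of $\omega$, respectively. Hence $\delta F_k(\omega)$ differs from $f_k(\omega)\,\delta\chi(\omega)$ by at most $4/R$, and (9) gives $\delta F_k(\omega)\ge-5/R$. The same holds for $F'_k$. On $H'$, all differences are at least $-2$.

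Thus, on the terminal pairs listed in (8), both $W_{F_k}$ and $W_{F'_k}$ are at least

$$-\frac5R\,P(u,v)-2\,|H'\cap\Omega(u,v)|.\tag{11}$$

They vanish if $u$ or $v$ has more than $J$ surprises, and they are non-negative on all remaining terminal pairs.

**Adding noise.** Two boxes compensate the two terms of (11).

In the box $Z_1$, the devices follow $P$. Each independently draws a uniform $j\in\{1,\dots,J+1\}$ and fails at its $j$-th surprise. If $u$ and $v$ have at most $J$ surprises, the pairs in (8) have value at least $P(u,v)/(J+1)^2$. Note that $\gamma/(J+1)^2\ge5/R$.

For $\omega\in\Omega$, let $D_\omega$ be the deterministic box in which each device follows its history in $\omega$ and fails at the first input that deviates from it. The box $Z_2=\int_{H'}D_\omega\,d\omega$ has mass $|H'|$. On the pairs in (8), its value is at least $|H'\cap\Omega(u,v)|$.

Let $Z=\gamma Z_1+2Z_2$, which has mass at most $2\gamma$. Then

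$$Q_k=W_{F_k}+Z,\qquad Q'_k=W_{F'_k}+Z$$

are boxes. Their sum $W_\chi+2Z$ does not depend on $k$ and has mass at most $1+4\gamma$. Moreover, $Q_k\ge P$ on typical runs with output $k$. Lemma 1 and (10) give

$$\varepsilon\ge p-7\gamma-S\,2^{R^24^R-N_{\rm k}}.$$

If $N_{\rm k}\ge8^R$, the last term is at most $\gamma$, contradicting $8\gamma<p-\varepsilon$. Hence $\log_2N_{\rm k}<3R=120S^6/\gamma^3$. Since $1/\gamma\le9/(p-\varepsilon)$ and $120\cdot9^3<2^{17}$, Theorem 1 follows. ∎

## 4 Protocols with many devices

For protocols of the usual form, the bound is much smaller. Call a protocol *uncoupled* if, along every run, the next input of each device is given by a rule that uses only the seed and the history of that device. All non-adaptive protocols are uncoupled.

**Theorem 2.** *Every uncoupled protocol with $n\ge2$ devices and error $\varepsilon<p$ satisfies*

$$N_{\rm k}\le\frac{2n\,(4N_{\rm s})^n}{p-\varepsilon}.$$

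*For $n=2$ this reads $N_{\rm k}\le64N_{\rm s}^2/(p-\varepsilon)$. This quadratic bound also holds for all adaptive two-device protocols whose honest devices use an independent box in each round.*

*Proof.* Extend the input rules arbitrarily to all histories. A history is *compatible* with a seed if its inputs follow the rule for that seed. Let $\mathcal S(u_i)$ be the set of seeds compatible with $u_i$. We only need to define boxes on histories with $\mathcal S(u_i)\ne\emptyset$, since a device can internally replace any other input by an allowed one.

Write $u=(u_1,\dots,u_{n-1})$ for the histories of the first $n-1$ devices, and $v$ for that of the last. For complete $u$, the single-device box $P(u,\cdot)$ is a mixture of deterministic strategies $\beta$, obtained by drawing every answer in advance:

$$P(u,v)=\sum_\beta\mu(u,\beta)\,[\beta\text{ produces }v].$$

For a function $f(u,\beta)\in[0,1]$, put $\|f\|=\sum\mu f$. Let $\sigma=(s_1,\dots,s_{n-1})$ be a tuple of seeds compatible with a possibly incomplete $u$, and define

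$$W^\sigma_f(u,v)=\sum_{u',\beta}\mu(u',\beta)f(u',\beta)\,[\beta\text{ produces }v],$$

where $u'$ runs over the completions of $u$ compatible with $\sigma$. For $f=1$ this equals $P(u,v)$. We want a function for which it depends only weakly on $\sigma$.

**Spreading.** For each $f$ there is $f^+\ge f$, with values in $[0,1]$ and $\|f^+\|\le S^{2n}\|f\|$, such that

$$W^{\sigma'}_{f^+}(u,v)\ge W^\sigma_f(u,v)\tag{12}$$

whenever $u$ is compatible with both $\sigma$ and $\sigma'$.

To construct it, fix $\sigma$, $\sigma'$ and a seed $s$. Call $(u,v)$ a *splitting point* if each $u_i$ is a maximal history compatible with both $s_i$ and $s'_i$, and $v$ is complete and compatible with $s$. Each $(u',\beta)$ compatible with $\sigma'$ determines exactly one splitting point, for which $u'$ extends $u$ and $\beta$ produces $v$. The same holds for $\sigma$.

For $u'$ compatible with $\sigma'$, set $g(u',\beta)=W_f^\sigma(u,v)/P(u,v)$ at this splitting point, with $0/0=0$. Set $g=0$ elsewhere. Then $W_g^{\sigma'}=W_f^\sigma$ at all splitting points. By summation, the equality holds at every $(u,v)$ compatible with $\sigma,\sigma',s$, and $\|g\|\le\|f\|$. The pointwise maximum of $f$ and the $S^{2n-1}$ functions $g$ is the required $f^+$.

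**Eve's tests.** For a given $k$, let $f_0(u,\beta)$ be one if $u$ and some history produced by $\beta$ belong to a run with output $k$, and zero otherwise. Summed over $k$, the norms of these functions are at most $S$. Define

$$R=\Big\lceil\frac{N_{\rm k}}{4nN_{\rm s}}\Big\rceil,\qquad f_{r+1}=f_r^+,\qquad f=\frac1R\sum_{r=0}^{R-1}f_r.$$

Summing (12) over $r$ gives

$$\big|W^\sigma_f(u,v)-W^{\sigma'}_f(u,v)\big|\le P(u,v)/R.\tag{13}$$

Let $W_k(u,v)$ be the average of $W_f^\sigma(u,v)$ over independent uniform $s_i\in\mathcal S(u_i)$. It lies between $0$ and $P$, and it equals $P$ on runs with output $k$. It satisfies (1) for the last device, which therefore never fails.

Consider a terminal tuple in which the devices in a non-empty set $I$ fail, on inputs $x_i$ after histories $u_i$. Let $q_i=|\mathcal S(u_ix_i)|/|\mathcal S(u_i)|$. For each $i\in I$, (3) replaces the uniform distribution on $\mathcal S(u_i)$ by its difference from the one on $\mathcal S(u_ix_i)$. This difference has total weight zero and $\ell_1$ norm $2(1-q_i)$. Subtracting from $W_f^\sigma$ the midpoint of its range over $\sigma$, and using (13), we find on this tuple

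$$|W_k|\le\frac{2^{|I|-1}}R\,P(u,v)\prod_{i\in I}(1-q_i).\tag{14}$$

**Adding noise.** Along any history, the product of the successive ratios $q$ is at least $1/S$. Hence $\sum(1-q)\le\ln S\le N_{\rm s}$. Let $Z$ be the box in which the devices follow $P$, and each of the first $n-1$ independently has its first failure at a given input with probability $(1-q)/(2N_{\rm s})$. Each device survives with probability at least $1/2$. On the tuple above,

$$Z\ge2^{-(n-1)}N_{\rm s}^{-|I|}\,P(u,v)\prod_{i\in I}(1-q_i).$$

With $\gamma=(4N_{\rm s})^{n-1}/(2R)$, (14) shows that $Q_k=W_k+\gamma Z$ and $Q'_k=P-W_k+\gamma Z$ are boxes. Their sum is $P+2\gamma Z$, and the mass of $Q_k$ is at most $\|f\|+\gamma$. Lemma 1 gives

$$p-\varepsilon\le3\gamma+2^{-N_{\rm k}}S^{2n(R-1)+1}\le\frac{3n\,(4N_{\rm s})^n}{2N_{\rm k}}+2^{N_{\rm s}-N_{\rm k}/2}.$$

We may assume $N_{\rm k}>2n(4N_{\rm s})^n$, as the claim is otherwise trivial. The last term is then at most $2^{-N_{\rm k}/4}\le4/N_{\rm k}$, and the bound follows.

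**Independent rounds.** Finally, suppose that two honest devices use an independent box $P_t(a,b|x,y)$ in round $t$. Give the first device a hidden list $(b_{y'})_{y'}$, in which $b_y=b$ and the other entries are drawn independently from $P_t(\cdot|a,x,y')$. Give the second device the analogous list $(a_{x'})_{x'}$.

The first device's marginal is $P_t(a|x)\prod_{y'}P_t(b_{y'}|a,x,y')$, which does not depend on $y$. The same argument applies to the second device, so the enlarged box is no-signalling. Given the seed, each device can now reconstruct the other's visible history round by round. The protocol is therefore uncoupled for this honest box. ∎

## 5 Implementation of polynomial expansion

The degree in Theorem 2 must grow with the number of devices.

**Theorem 3.** *For every even $n$ and $0<\varepsilon<1$ there is $c>0$ with the following property. For all large $N_{\rm s}$, a non-adaptive protocol with $n$ devices and a uniform public seed has error $\varepsilon$, accepts honest quantum devices with probability at least $1-\varepsilon$, and produces*

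$$N_{\rm k}\ge c\,(N_{\rm s}/\log N_{\rm s})^{n/4}$$

*bits.*

The protocol combines the chained Bell inequality [19,8], rare tests [3,4], the random stopping time of [10], and products of Bell expressions as in [9]. Independent random delays make it unlikely that all pairs of devices cheat on the same output bit.

Arrange the devices in $D=n/2$ pairs, and let $\ell\ge4$, $T$ and $N_{\rm k}$ be powers of two. Within a pair, the even settings in $\{0,\dots,\ell-1\}$ belong to the first device and the odd ones to the second. Outputs are bits. Test $j$ uses the settings $j$ and $j+1\bmod\ell$. It requires equal outputs, except for $j=\ell-1$, where it requires different ones. A *plain round* uses the settings $0$ and $1$ and checks nothing.

> **PROTOCOL**
>
> Steps 1 and 2 are run on each pair with independent parts of the seed.
>
> 1. **Testing.** Draw a uniform $\tau\in\{0,\dots,T-1\}$ and run $\tau$ blocks. Each block has a uniform length in $\{1,\dots,2N_{\rm k}\}$. Its last round is a uniformly chosen test, and its other rounds are plain. If any test fails, abort.
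> 2. **Generation.** Draw a uniform $w\in\{0,\dots,N_{\rm k}-1\}$ and run $w+N_{\rm k}$ plain rounds. Keep the last $N_{\rm k}$ outputs of the first device.
> 3. **Post-processing.** Output the bitwise sum modulo two of the $D$ strings.

*Proof of Theorem 3.* In each round, honest devices measure $\cos(\pi j/\ell)\sigma_z+\sin(\pi j/\ell)\sigma_x$ for setting $j$ on a fresh state $(|00\rangle+|11\rangle)/\sqrt2$. A test fails with probability $\sin^2(\pi/2\ell)$. The protocol thus aborts with probability at most $\pi^2DT/(4\ell^2)$.

For security, consider one round of a no-signalling pair, and let $o_j=\pm1$ be the sign of the output for setting $j$. Its expectation does not depend on the other setting, so

$$\langle o_0\rangle=\sum_{j=0}^{\ell-2}\Big\langle\frac{o_j-o_{j+1}}2\Big\rangle+\Big\langle\frac{o_{\ell-1}+o_0}2\Big\rangle.\tag{15}$$

The quantity in the $j$-th bracket has modulus one if test $j$ fails, and vanishes otherwise. Apply (15) to each of the $D$ pairs in turn. The expectation of the product of their signs then has modulus at most $\ell^D$ times the probability that *all* pairs fail independent uniform tests. By (1), this remains true conditioned on the earlier histories and on Eve's outcome.

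Let $\Phi_i=\Pr(s,\text{accept},k_1,\dots,k_i,e|z)$. Let $\Delta_i$ be its value for $k_i=0$ minus its value for $k_i=1$. Then $\Phi_i-\Phi_{i-1}/2=\pm\Delta_i/2$, and

$$\Phi_{N_{\rm k}}-2^{-N_{\rm k}}\Phi_0=\sum_{i=1}^{N_{\rm k}}2^{i-N_{\rm k}}\big(\Phi_i-\Phi_{i-1}/2\big).$$

Acceptance is decided before generation. The error with a public seed is therefore at most

$$\frac12\sum_i\ \sum_{s,k_1,\dots,k_{i-1}}\max_z\sum_e|\Delta_i|\le\frac{\ell^D}2\sum_i\varphi_i.\tag{16}$$

Here $\varphi_i$ refers to the experiment in which, on every pair, the round generating bit $i$ is replaced by a uniform test. It is the probability that all earlier tests pass and all $D$ new tests fail. By (C2), it does not depend on $z$.

Compare this with a reference experiment in which each pair runs $T$ blocks. Let $E(\tau_1,\dots,\tau_D)$ be the event that, for every $d$, pair $d$ first fails in block $\tau_d+1$. These events are disjoint.

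In the modified experiment, a pair runs $\tau$ ordinary blocks followed by a block of length $w+i$. Each value of this length is at most twice as likely as in the reference experiment. By (1), later blocks do not affect these probabilities. Hence

$$\varphi_i\le\frac{2^D}{T^D}\sum_{\tau_1,\dots,\tau_D}\Pr\big[E(\tau_1,\dots,\tau_D)\big]\le\Big(\frac2T\Big)^D.$$

By (16), the error is at most $N_{\rm k}(2\ell/T)^D/2$.

Let $\ell$ be the smallest power of two above $2\sqrt{DT/\varepsilon}$, and let $N_{\rm k}$ be the largest power of two below $\varepsilon(T/2\ell)^D$. Both the error and the honest abort probability are then at most $\varepsilon$, and $N_{\rm k}=\Theta(T^{D/2})$. The seed has at most $DT\log_2(4N_{\rm k}\ell)=O(T\log T)$ bits. Taking the largest $T$ allowed by $N_{\rm s}$ proves the claim. ∎

In particular, six devices give superlinear composable expansion from the no-signalling principle alone.

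## 6 Fundamental consequences

The attacks have a direct cryptographic meaning. Suppose that $k$ is used as a one-time pad, and that Eve enters the ciphertext into her device. If the message is the zero string, her input is $k$, and the probability of acceptance with $e=1$ is the first weight in the proof of Lemma 1. Averaged over all messages, this probability is the second weight. So there is a fixed message whose encryption Eve distinguishes from that of zero with the advantage in (4). For a fixed seed length, our lower bounds on this advantage tend to $p$ as the output grows.

The attacks do not claim that Eve can guess $k$ unaided. They are consistent with lower bounds on the min-entropy of the outputs [4,13], and they do not address weaker criteria in which Eve must measure before the string is used.

The results also quantify what is gained by assuming quantum theory. Two devices with non-adaptive inputs give exponential composable expansion against quantum adversaries [5]. Against no-signalling adversaries they give at most quadratic expansion, even if the honest devices are themselves supra-quantum.

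## 7 Outlook

Four requirements of the ideal protocol of [1] are incompatible: two devices, unbounded expansion, composability, and security from no-signalling alone. This holds before asking for noise tolerance, a positive rate, or a weak or public seed.

Several questions remain. We do not know whether adaptive protocols with a fixed number $n\ge3$ of devices can expand without bound, since our proof of Lemma 2 is specific to two devices. We make no claim that the doubly exponential bound of Theorem 1 is tight. For non-adaptive protocols with even $n$, the optimal degree lies between $n/4$ and $n$. Finally, the protocol of Section 5 tolerates only a noise level of order $1/T$, so it establishes the scaling but is not a practical generator.
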